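# Online Speed and Priority Control in Single-Server Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server that can vary its speed trades delay against energy. We study the joint choice of speed and priority when future jobs are unknown and the objective is total flow time plus energy. Andrew, Lin, and Wierman (2010) showed that serving the shortest remaining job, with power equal to the queue length, costs at most twice the offline optimum for every regular power function. They conjectured that no online policy has a better guarantee.

We prove this conjecture for all deterministic policies. We construct one smooth, strictly convex power function whose optimal competitive ratio is exactly 2. We also show that any such function must be very steep, because the ratio falls below 2 whenever the elasticity of the power function is bounded. For the standard power function $s^\alpha$, we give a policy with competitive ratio $2-1/\alpha$.

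## 1. Introduction

A computing server decides both which job to process and how fast to run. Running faster shortens the queue but draws more power. The standard objective adds the total time that jobs spend in the system, called the *flow time*, to the total energy. An online policy is judged by its *competitive ratio*, the worst-case ratio of its cost to that of a planner who knows all arrivals.

One simple policy serves the job with the shortest remaining size (SRPT) and sets the power equal to the number of jobs present. Building on Bansal et al. (2013), Andrew et al. (2010) proved that it is 2-competitive. They also showed that 2 cannot be improved within a class of "natural" policies, whose speed is a function of the queue length. A general policy can do much more. It can use job sizes, estimate the load from past arrivals, or track the offline optimum of the input seen so far. This leaves a basic question:

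> *Can any online control of speed and priority guarantee less than twice the optimal cost?*

Our approach has a parallel in the study of service depth and priority by Elmachtoub et al. (2026). Their central argument splits the customers into a nested chain of classes, treats each class as a queue in isolation, and reassembles the delay cost class by class. They apply it to a given population in order to find a good policy. Our adversary builds a chain of classes as time passes, and opens a new class only after the policy has fallen behind on the current one. Conservation of work in each class then strands one job per class.

### 1.1. Main Contributions

1. We settle the conjecture of Andrew et al. (2010) for deterministic policies. For one explicit power function, no such policy has a competitive ratio below 2 (Proposition 1). The policy may use the whole history and any priority rule.

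2. For the power function $s^\alpha$, we show that SRPT with power $\alpha/(\alpha-1)$ times the queue length has competitive ratio exactly $2-1/\alpha$ (Proposition 2). This gives $3/2$ for quadratic power and $5/3$ for cubic power. The best previous ratio we know of in both cases is 2.

3. We show that every power function of bounded elasticity admits a ratio below 2 (Proposition 3). The steepness of our hard example is therefore necessary.

4. We determine the full frontier of guarantees when the planner's flow time and energy are weighted separately (Proposition 4).

Section 2 discusses earlier work and Section 3 sets up the model. Section 4 treats general power functions, and Section 5 treats those of bounded elasticity. Section 6 gives two extensions, and Section 7 concludes.

## 2. Literature Review

The paper draws on three lines of work.

**Service rate and priority control.** Optimal service rates for stochastic arrivals are studied by Weber and Stidham (1987) and George and Harrison (2001). Elmachtoub et al. (2026) choose mean service times and priorities jointly. Our classes resemble their nested isolated subsystems. The proof of Lemma 5 also shares their order of optimization, in which service times are fixed first and the priority rule follows. They do not consider energy or adversarial arrivals.

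**Speed scaling.** Yao et al. (1995) introduced speed scaling, and Albers and Fujiwara (2007) introduced the objective of flow time plus energy. Lam et al. (2008) analyzed speeds based on the number of active jobs. Bansal et al. (2013) obtained the ratio $3+\varepsilon$ for arbitrary power functions, and Andrew et al. (2010) improved it to 2. Later work on several servers and on networks still quotes this single-server bound (Vaze and Nair 2020, Khanna 2026).

Our upper bounds use the potential function of Bansal et al. (2013). They also use a lower bound on the planner's speed, of the kind found in Pruhs et al. (2008) and Lam et al. (2008). The new step is an inequality that combines the two.

**Lower bounds.** The abstract of a workshop note by Andrew et al. (2009) announces a lower bound of 2 for all online policies. The subsequent paper of Andrew et al. (2010) proves it only for natural policies, with a power function that depends on the desired accuracy, and states the general case as a conjecture. We have found no proof of the general case in the literature.

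Adversaries that work at shrinking scales and finish with a stream of tiny jobs are standard for flow time (Leonardi and Raz 2007, Bansal and Chan 2009). We use both devices. What we add is a way to keep a slow planner's queue as short as the policy's for as long as the policy runs fast.

## 3. Problem Formulation

### 3.1. Queueing Framework

An instance is a finite set of jobs, each with a release time and a positive size. At each time a schedule selects one released, unfinished job and a speed $s(t)\ge0$. Preemption is free. Speed $s$ requires power $P(s)$.

Following Andrew et al. (2010), we call $P$ *regular* if it is nonnegative, differentiable and strictly convex on $[0,\infty)$, with $P(0)=0$. Such a function is increasing and unbounded, and we write $f=P^{-1}$.

Let $n(t)$ be the number of released, unfinished jobs. The flow time, energy and cost of a schedule are
$$F=\int_0^\infty n(t)\,dt,\qquad E=\int_0^\infty P(s(t))\,dt,\qquad C=F+E .$$

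### 3.2. Offline Benchmark

The planner knows the instance in advance. We write $\mathrm{OPT}$ for the infimum of $C$ over all schedules, and $F_O,E_O$ for the flow time and energy of a comparison schedule $O$. We use the classical fact that, for any given speed function, SRPT minimizes $n(t)$ at every $t$ (Schrage 1968).

### 3.3. Online Policies

An online policy learns of a job, and of its size, at its release. All policies in this paper are deterministic. A policy is *$c$-competitive* if $C\le c\cdot\mathrm{OPT}$ on every instance. Let $c^*(P)$ be the infimum of the achievable values of $c$.

For $\beta>0$, let $\pi_\beta$ be the policy that uses SRPT at speed $f(\beta n(t))$. Its cost is $(1+\beta)\int n(t)\,dt$. Andrew et al. (2010) proved that $\pi_1$ is 2-competitive for every regular $P$. In this notation, their conjecture is that $\sup_P c^*(P)=2$.

## 4. General Power Functions

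The proofs for this section are in Appendix A.

### 4.1. A Nested Adversary

Fix an integer $M\ge3$ and a number $b\ge1$. Set
$$N=M^3(M^2+3),\qquad \eta=N^{-2},\qquad p_1=\eta,\qquad p_{i+1}=\frac{N-1}{N^2}\,p_i,$$
and define
$$Q_M(s)=\frac M\eta\,(s-1+\eta)^++\frac{2M^3}{p_{M^2+1}}\,(s-1)^+ .$$

**Definition 1 (Steep Power Function).** A power function $P$ is *$(M,b)$-steep* if $P\ge Q_M$ on $[0,\infty)$ and $P\le Q_M+b$ on $[0,1]$.

For such a function, speed $1-\eta$ needs power at most $b$, and speed 1 needs power between $M$ and $M+b$. Higher speeds are prohibitively expensive.

Fix a policy, an $(M,b)$-steep power function, and an integer depth $L$ with $1\le L\le M^2$. Define the policy's *shortfall* by
$$\delta(t)=\min\{\eta,\,(1-s(t))^+\}.$$

The input is a sequence of *rounds* with no gaps between them. A level-$i$ round begins with the release of one job of size $p_i$ and lasts $p_i$ time units. A server running at speed 1 therefore holds exactly one job throughout the input.

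Rounds are grouped into nested *phases*. For $i\le L$, a level-$i$ phase consists of $N$ *steps*, each of length $Np_i$. At the start of a step, the adversary integrates $\delta$ from the start of the phase and proceeds as follows.

- If the integral is less than $(L+1)p_{i+1}$, the step is *passive*. It consists of $N$ level-$i$ rounds.
- Otherwise the step is *active*. It consists of a level-$(i+1)$ phase followed by one level-$i$ round.

The two kinds of step have the same length, because $N^2p_{i+1}=(N-1)p_i$.

The input is one level-1 phase, which occupies $[0,1)$, with one exception. If a level-$(L+1)$ phase is ever due, the adversary plays the *final phase* instead. It plays level-$(L+1)$ rounds until at least $M+1$ time units have passed, and then releases nothing more.

Let $T$ be the time at which the last round ends, and let $\ell(t)$ be the level of the round in progress at time $t$. Let
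$$\xi=\int_0^T(s(t)-1)^+\,dt$$
be the work that the policy gains by exceeding speed 1. Lemma 1 bounds the policy's queue from below.

**Lemma 1.** *If $\xi\le p_{L+1}$, the policy holds at least $\ell(t)-1$ jobs at every time $t\in[0,T)$.*

The jobs released since the start of each open phase form a nested chain of classes. In each class the policy is behind by at least $L$ jobs' worth of work at the next level. It must either keep one of the larger jobs of that class or keep many smaller ones.

Falling behind moves the adversary one level down. A policy that avoids the final phase must therefore run at nearly full speed nearly all the time.

**Lemma 2.** *If the final phase is never played, the policy uses at least $M-1$ units of energy during $[0,1)$.*

We compare such a policy with the *slow schedule*. This schedule runs at speed $1-\eta$ whenever it has work. It gives priority to higher levels, and serves jobs of one level in order of release.

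**Lemma 3.** *If the final phase is never played, the slow schedule holds at most $\ell(t)+2$ jobs at every $t\in[0,1)$. At time 1 it holds one job, with at most $\eta$ work left.*

The slow schedule falls much further behind than the policy does. However, the round that closes an active step lets it clear all smaller jobs, so its backlog collects in one larger job. Flow time counts jobs and not work. The slow schedule thus has nearly the same delay bound as the policy while saving almost all of the energy.

### 4.2. The Optimal Competitive Ratio

Lemma 4 states the two possible outcomes of the construction.

**Lemma 4.** *Let $P$ be $(M,b)$-steep and let $1\le L\le M^2$. For every policy there are an instance and a schedule $O$ for which the policy's cost $C$ satisfies one of the following.*

1. *For some $\bar\ell\in[1,L]$,*
$$C\ge\bar\ell+M-2,\qquad F_O\le\bar\ell+3,\qquad E_O\le2b .$$
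2. *The bounds*
$$C\ge M(L+M-1),\qquad F_O\le M+2,\qquad E_O\le(M+b)(M+2)$$
*hold.*

Take $L=M$ and let $b$ be small compared with $M$. In the first outcome, the policy pays for energy that the planner avoids. In the second, it pays for a queue that the planner avoids. Either way it pays at least about twice as much. Placing ever steeper pieces at ever higher speeds gives a single hard power function.

**Proposition 1.** *There is an infinitely differentiable regular power function $P^*$ with $c^*(P^*)=2$.*

Proposition 1 shows that $\pi_1$ has the best guarantee that can hold for all regular power functions. Memory and knowledge of job sizes do not improve it.

## 5. Power Functions of Bounded Elasticity

We say that $P$ has *elasticity at most $\alpha$*, where $\alpha>1$, if $sP'(s)\le\alpha P(s)$ for all $s$. The main example is $P(s)=s^\alpha$. The proofs for this section are in Appendix B.

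### 5.1. Structure of the Offline Benchmark

Call a schedule *simple* if it uses SRPT and its speed is piecewise constant with finitely many pieces.

**Lemma 5.** *Let $P$ be regular.*

1. *Every schedule of finite cost can be replaced by a simple schedule with no more flow time and no more energy.*
2. *Suppose $P$ has elasticity at most $\alpha$. For every $\varepsilon>0$ there is a simple schedule of cost at most $\mathrm{OPT}+\varepsilon$ that satisfies $P(s(t))\ge n(t)/(\alpha-1)$ at all but finitely many times.*

The second part says that the planner cannot hold a long queue at low power. The slow schedule of Section 4 does exactly that.

### 5.2. An Improved Online Policy

Let $\gamma(y)=P'(f(y))$ for $y>0$, and let $\gamma(0)=0$. For $y,r,z\ge0$, define
$$\Delta(y,r,z)=z-y+\gamma(y)\big(f(y+\beta r)-f(z)\big).$$
Convexity of $P$ gives $z-y\ge\gamma(y)(f(z)-f(y))$, so $\Delta\ge0$.

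Lemma 6 is the potential argument of Bansal et al. (2013), with the slack $\Delta$ kept explicit.

**Lemma 6.** *Let $O$ be a simple schedule with queue length $m(t)$ and power $z(t)$, and let $n(t)$ be the queue length of $\pi_\beta$. There is a continuous, piecewise linear function $\Phi\ge0$ with $\Phi(0)=0$ that has the following property. At all but finitely many times, there are $y\ge0$ and $r\in[0,m]$ such that*
$$\beta n+\Phi'\le z+\beta r-\Delta(y,r,z).$$

Discarding $\Delta$ gives the ratio $1+\max\{\beta,1/\beta\}$, which is never below 2. Lemma 5 lets us keep a positive part of $\Delta$, and this pays for running faster than $\pi_1$.

**Proposition 2.** *Let $P(s)=s^\alpha$ with $\alpha>1$, and let $\beta=\alpha/(\alpha-1)$. The competitive ratio of $\pi_\beta$ is exactly $2-1/\alpha$.*

Table 1 lists some values. The new policy differs from $\pi_1$ only in one constant.

**Table 1.** The policy of Proposition 2.

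| Exponent $\alpha$ | 1.5 | 2 | 2.5 | 3 |
|---|---|---|---|---|
| Power per job $\beta$ | 3 | 2 | 5/3 | 3/2 |
| Competitive ratio | 4/3 | 3/2 | 8/5 | 5/3 |

A weaker improvement holds without an exact power law.

**Proposition 3.** *Let $P$ be regular with elasticity at most $\alpha$, and let $\beta=1+1/(2\alpha^2)$. Then $\pi_\beta$ is $\big(2-1/(2\alpha^2+1)\big)$-competitive.*

In particular, $c^*(P)=2$ is possible only when the elasticity of $P$ is unbounded.

## 6. Extensions

The proofs for this section are in Appendix C.

### 6.1. Separate Weights on Flow Time and Energy

For $u,v\ge0$, call a policy *$(u,v)$-competitive* if $C\le uF_O+vE_O$ for every instance and every schedule $O$.

**Proposition 4.** *For every regular $P$, the policy $\pi_\beta$ is $(1+\beta,\,1+1/\beta)$-competitive. For $P^*$, every $(u,v)$-competitive policy satisfies $u>1$, $v>1$ and $(u-1)(v-1)\ge1$.*

The first statement follows from the known potential argument. The second is new, and shows that the policies $\pi_\beta$ trace the whole frontier.

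### 6.2. A Server with Two Speeds

The lower bound does not need a rich set of speeds.

**Proposition 5.** *Let $M\ge7$. Suppose the server can idle, run at speed $1-\eta$ with power 0, or run at speed 1 with power $M$. Then every policy has competitive ratio at least $2-12/M$.*

## 7. Conclusion

Over all regular power functions, the optimal deterministic competitive ratio for flow time plus energy is 2, and one smooth function attains it. The obstacle is a power curve so steep that small delays cannot be recovered. When the elasticity is bounded, a policy can recover them, and it gains by spending more power than the queue length.

Two limits of the results should be noted. The adversary reacts to the policy's speed, so the lower bound makes no claim about randomized policies facing a fixed input. Also, $2-1/\alpha$ is the exact ratio of one policy, and we have not determined $c^*(s^\alpha)$. It would be interesting to know whether $c^*(s^\alpha)$ stays bounded away from 2 as $\alpha$ grows.

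## Appendix A. Proofs for Section 4

We first record two inequalities. Since $P\ge Q_M$, at every time
$$P(s(t))\ge M\left(1-\frac{\delta(t)}{\eta}\right).\tag{1}$$

Next, let a round start at time $t'$, and let $t'\le t<T$. The work released during $[t',t]$ is at least $t-t'$, and $s\le1-\delta+(s-1)^+$. Hence, at time $t$, the policy's unfinished work on jobs released during $[t',t]$ is at least
$$\int_{t'}^{t}\delta(\tau)\,d\tau-\xi.\tag{2}$$

### A.1. Proof of Lemma 1

Let $j=\ell(t)$. Let $t_1<\dots<t_j$ be the start times of the phases of levels $1,\dots,j$ that are open at time $t$. If the final phase has begun, these are the phases that were open when it began, together with the final phase itself.

Fix $i<j$. An active step of the level-$i$ phase starts at $t_{i+1}$, so
$$\int_{t_i}^{t_{i+1}}\delta\ge(L+1)p_{i+1}.$$
Since $\xi\le p_{L+1}\le p_{i+1}$, inequality (2) shows that the jobs released during $[t_i,t]$ have at least $Lp_{i+1}$ unfinished work at time $t$.

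Every job released during $[t_{i+1},t]$ has size at most $p_{i+1}$. Therefore either some job released during $[t_i,t_{i+1})$ is unfinished, or $n(t)\ge L$.

If the second case occurs for some $i$, then $n(t)\ge L\ge j-1$. Otherwise each of $j-1$ disjoint intervals contributes an unfinished job. ∎

### A.2. Proof of Lemma 2

Consider a level-$i$ phase. Its *own rounds* are the level-$i$ rounds that it contains. We bound the integral of $\delta$ over them.

The integral tested by the adversary is nondecreasing, so the passive steps come first. Three terms contribute.

- Before the last passive step, the integral is less than $(L+1)p_{i+1}\le(L+1)p_i/N$.
- The last passive step adds at most $\eta Np_i=p_i/N$.
- The active steps contain at most $N$ own rounds, which add at most $p_i/N$.

The total is at most $(L+3)p_i/N$. This equals $(L+3)\eta/N$ times the length $N^2p_i$ of the phase.

The phases of one level are disjoint and lie in $[0,1)$. Every round is an own round of one phase of level at most $L$. Thus
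$$\int_0^1\delta\le \frac{L(L+3)\eta}{N}\le\frac{\eta}{M}.$$
By (1), the energy is at least $M-1$. ∎

### A.3. Proof of Lemma 3

We prove two statements about the slow schedule by induction over time. Each refers to the moment just before any new release.

- (a) When a level-$i$ phase begins, no job of level $i$ or higher is present.
- (b) When a level-$i$ round ends, no job of level above $i$ is present, and the unfinished level-$i$ work is at most $p_i$.

Statement (a) holds at time 0. The first step of every phase is passive, and every step ends with an own round. A level-$(i+1)$ phase is therefore immediately preceded by a level-$i$ round, so (a) for this phase follows from (b) for that round.

For (b), consider a level-$i$ round that ends at time $t$, in a phase that began at $t_i$. By (a), the jobs released since $t_i$ have priority over all other jobs present. Their released work is always at least the elapsed time, so the server has worked on them throughout. Their unfinished work at $t$ is therefore
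$$\eta(t-t_i)\le\eta N^2p_i=p_i.$$

It remains to check that no higher-level job survives the round. If the round opens the phase or follows a level-$i$ round, none is present when it starts. Otherwise it follows a level-$(i+1)$ round. By (b) for that round, the higher-level work is at most $p_{i+1}\le(1-\eta)p_i$. This work has priority and is finished during the round. This proves (b).

Now let $\ell(t)=j$. Within a level, at most one job is partly served. By (b), the schedule holds

- at most one job of each level $i<j$;
- at most two jobs of level $j$;
- at most one job of level $j+1$, and none of a higher level.

The total is at most $j+2$. The claim at time 1 is (b) with $i=1$. ∎

### A.4. Proof of Lemma 4

Use the instance produced by the adversary. If the final phase is played, it starts at a time $t^*\le1-Np_L$. Hence $T\le M+2$ in every case. The schedule that runs at speed 1 during $[0,T)$ has $F_O=T$ and $E_O\le(M+b)T$, so it satisfies the bounds of the second outcome.

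**Part 1: the case $\xi>p_{L+1}$.** Since $P\ge Q_M$ and $p_{L+1}\ge p_{M^2+1}$, the policy's energy is at least $2M^3\ge M(L+M-1)$. The second outcome holds.

**Part 2: the case $\xi\le p_{L+1}$, with a final phase.** By Lemma 1, the policy holds at least $L$ jobs during $[t^*,t^*+M]$.

If $\int_{t^*}^{t^*+M}\delta\le\eta$, then (1) shows that it uses at least $M(M-1)$ energy in this interval. Its cost is then at least $M(L+M-1)$.

Otherwise, (2) shows that the jobs of the final phase have at least $\eta-p_{L+1}$ unfinished work throughout $[t^*+M,t^*+M+1)$. The number of these jobs is then at least
$$\frac{\eta}{p_{L+1}}-1\ge N-1\ge2M^3$$
for one unit of time. In both cases the second outcome holds.

**Part 3: the case $\xi\le p_{L+1}$, with no final phase.** Let $\bar\ell=\int_0^1\ell(t)\,dt\in[1,L]$. Lemmas 1 and 2 give $C\ge(\bar\ell-1)+(M-1)$.

Let $O$ be the slow schedule. By Lemma 3, it has one job at time 1 and finishes it within $\eta/(1-\eta)\le1$ further time. Thus $F_O\le\bar\ell+3$. Its power is at most $b$, so $E_O\le2b$. The first outcome holds. ∎

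### A.5. Proof of Proposition 1

**Construction.** We define numbers $b_k,M_k$ and functions $H_k$ recursively for $k\ge1$. Let
$$b_k=1+4^k+\sum_{i<k}H_i(2^k),\qquad M_k=\lceil kb_k\rceil .$$

The function $s\mapsto Q_{M_k}(s/2^k)$, extended by zero to negative $s$, is convex, nondecreasing and Lipschitz. Let $H_k$ be its convolution with a smooth, symmetric probability density of small support. Then $H_k$ is smooth, convex and nondecreasing. For a small enough support, it vanishes on $[0,2^{k-1}]$ and satisfies
$$Q_{M_k}(s/2^k)\le H_k(s)\le Q_{M_k}(s/2^k)+1 .$$
The left inequality is Jensen's inequality. Define
$$P^*(s)=s^2+\sum_{k\ge1}H_k(s).$$
The sum is locally finite, so $P^*$ is smooth and regular.

On $[0,2^k]$, the terms with index above $k$ vanish. By the choice of $b_k$, the function $s\mapsto P^*(2^ks)$ is $(M_k,b_k)$-steep. Multiplying all sizes and speeds by $2^k$ only changes the unit of work. Lemma 4 therefore applies to $P^*$ with $(M,b)=(M_k,b_k)$ for every $k$. Note that $M_k\to\infty$ and $b_k/M_k\to0$.

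**The ratio.** Take $L=M=M_k$ and $b=b_k$, with $k$ large enough that $M-2\ge3+2b$. In the first outcome,
$$\frac{C}{\mathrm{OPT}}\ge\frac{\bar\ell+M-2}{\bar\ell+3+2b}\ge\frac{2M-2}{M+3+2b},\tag{3}$$
because the middle expression is nonincreasing in $\bar\ell$ and $\bar\ell\le M$. In the second outcome,
$$\frac{C}{\mathrm{OPT}}\ge\frac{M(2M-1)}{(M+b+1)(M+2)}.\tag{4}$$
Both bounds tend to 2 as $k\to\infty$, so $c^*(P^*)\ge2$. The policy $\pi_1$ gives the reverse inequality. ∎

## Appendix B. Proofs for Section 5

### B.1. Proof of Lemma 5

Let the instance have $K$ jobs, with sizes $a_1,\dots,a_K$. For $x\in(0,\infty)^K$, let $\Gamma(x)$ be the least flow time when job $j$ requires $x_j$ units of time. It is attained by SRPT applied to these times. Let
$$\mathcal E(x)=\sum_jx_jP(a_j/x_j).$$
Let $S(x)$ be the schedule that attains $\Gamma(x)$ and runs job $j$ at speed $a_j/x_j$. Its energy is $\mathcal E(x)$, and it has finitely many pieces.

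**Part 1.** Given a schedule, let $x_j$ be the time it spends on job $j$. Its flow time is at least $\Gamma(x)$. By Jensen's inequality, its energy is at least $\mathcal E(x)$. Now keep the speed function of $S(x)$ and serve the jobs by shortest remaining size. The result is simple, and the queue length does not increase at any time.

**Part 2.** Choose $x^0$ with $\Gamma(x^0)+\mathcal E(x^0)\le\mathrm{OPT}+\varepsilon$. Choose $\bar s\ge\max_ja_j/x^0_j$ with $P(\bar s)\ge K/(\alpha-1)$.

The function $\Gamma$ is nondecreasing. Raising one coordinate by $h$ raises it by at most $Kh$, since we can insert the extra service and delay all later service by $h$. Hence $\Gamma$ is continuous. Also $\Gamma(x)\ge\sum_jx_j$. Therefore $\Gamma+\mathcal E$ has a minimizer $x$ on the set $\{x:x_j\ge a_j/\bar s\text{ for all }j\}$, and its value is at most $\mathrm{OPT}+\varepsilon$.

Let $t$ lie in the interior of an interval during which $S(x)$ runs job $j$, at speed $s$, with $m$ jobs present. If $s=\bar s$, then $P(s)\ge m/(\alpha-1)$. Otherwise, reduce $x_j$ by a small $h$ and take the interval $[t,t+h]$ away from job $j$.

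List the $m$ jobs in order of completion. Give the vacated interval to the first, which can then give up its last $h$ units of service. Give those to the second, and continue in this way. For small $h$, each of the $m$ jobs finishes at least $h$ earlier, and no other job is affected. So $\Gamma$ falls by at least $mh$.

Meanwhile $\mathcal E$ rises by $(sP'(s)-P(s))h+o(h)$. Optimality of $x$ gives
$$m\le sP'(s)-P(s)\le(\alpha-1)P(s).$$
The reordering in Part 1 keeps the speeds and does not lengthen the queue, so it preserves this inequality. ∎

### B.2. Proof of Lemma 6

Let $g(k)=\gamma(\beta k^+)$ for integers $k$. This function is nonnegative and nondecreasing. Let $G(k)=\sum_{i=1}^kg(i)$, with $G(k)=0$ for $k\le0$.

Let $n(t,q)$ and $m(t,q)$ count the jobs with remaining size at least $q$ under $\pi_\beta$ and $O$, respectively. Define
$$\Phi(t)=\int_0^\infty G\big(n(t,q)-m(t,q)\big)\,dq .$$
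Releases and completions do not change $\Phi$. Both schedules are simple, so $\Phi$ is continuous and piecewise linear.

Let $s_A,s_O$ be the two speeds, and let $q_A,q_O$ be the remaining sizes of the jobs in service. We claim that, at all but finitely many times,
$$\Phi'\le g(D)\,(s_O-s_A)\quad\text{for some integer }D\text{ with }n-m\le D\le n.\tag{5}$$

Suppose both queues are nonempty and $q_A\ne q_O$. Then
$$\Phi'=-s_A\,g\big(n-m(t,q_A)\big)+s_O\,g\big(n(t,q_O)-m+1\big).$$
The cases are as follows.

- If $q_A<q_O$, then $m(t,q_A)=m$ and $n(t,q_O)\le n-1$. Take $D=n-m$.
- If $q_O<q_A$, then $m(t,q_A)\le m-1$ and $n(t,q_O)=n$. Take $D=n-m+1$.
- If $q_A=q_O$ throughout an interval, then $s_A=s_O$ and $\Phi'=0$ there. Take $D=n-m$.
- If $m=0$, then $\Phi'=-s_Ag(n)$. If $n=0$, then $\Phi'=0$. In both cases take $D=n-m$.

This proves (5).

Set $y=\beta D^+$ and $r=n-D^+$. Then $0\le r\le m$ and $\beta n=y+\beta r$. Also $g(D)=\gamma(y)$, $s_A=f(y+\beta r)$ and $s_O=f(z)$. Substituting in (5) gives
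$$\beta n+\Phi'\le y+\beta r+\gamma(y)\big(f(z)-f(y+\beta r)\big)=z+\beta r-\Delta(y,r,z).\qquad∎$$

### B.3. Proofs of Proposition 2 and Proposition 3

Both upper bounds follow from the inequality
$$\Delta(y,r,z)\ge(\beta-1)r\qquad\text{for all }y,r\ge0\text{ and }z\ge\frac r{\alpha-1}.\tag{6}$$

To see this, take $O$ from Part 2 of Lemma 5, so that $z\ge m/(\alpha-1)\ge r/(\alpha-1)$. Lemma 6 and (6) give $\beta n+\Phi'\le z+m$. Integrating gives $\beta\int n\le\mathrm{OPT}+\varepsilon$. Since $\varepsilon$ is arbitrary, the cost of $\pi_\beta$ is at most $(1+1/\beta)\mathrm{OPT}$.

In verifying (6), we use that $\Delta$ is nonincreasing in $z$ for $z\le y$ and nondecreasing for $z\ge y$.

**Proof of Proposition 2.** Let $w=r/(\alpha-1)$. Then $\beta r=\alpha w$, and (6) asks for $\Delta\ge w$ whenever $z\ge w$. If $y=0$, then $\Delta=z\ge w$. Otherwise we may take $y=1$ by homogeneity, and
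$$\Delta=z-1+\alpha\big((1+\alpha w)^{1/\alpha}-z^{1/\alpha}\big).$$

We need one auxiliary inequality. Convexity of the $\alpha$th power, with weights $\alpha/(\alpha+1)$ and $1/(\alpha+1)$, gives
$$\left(w^{1/\alpha}+\frac1\alpha\right)^{\alpha}\le\left(1+\frac1\alpha\right)^{\alpha-1}\left(w+\frac1\alpha\right)\le\alpha w+1 .\tag{7}$$
The last step uses $(1+1/\alpha)^{\alpha-1}\le e^{1-1/\alpha}\le\alpha$.

If $w\ge1$, then $\Delta$ is smallest at $z=w$, and (7) gives $\Delta\ge w$.

If $w\le1$, then $\Delta$ is smallest at $z=1$, where it equals $\alpha((1+\alpha w)^{1/\alpha}-1)$. This expression is concave in $w$ and vanishes at $w=0$. By (7), it is at least 1 at $w=1$. Hence it is at least $w$ on $[0,1]$.

This proves (6), so the ratio is at most $1+1/\beta=2-1/\alpha$.

For tightness, release unit jobs at equal spacing $1/s$ during $[0,H)$, where $sH$ is an integer. Whenever the unfinished work of $\pi_\beta$ exceeds $P(s)/\beta$, its speed exceeds $s$. Its unfinished work is therefore bounded independently of $H$. By Jensen's inequality, its energy is at least $(1-o(1))HP(s)$ as $H\to\infty$. Its cost is $1+1/\beta$ times its energy. Running at speed $s$ costs $H(1+P(s))$. Letting $H\to\infty$ and then $s\to\infty$ shows that the ratio is at least $1+1/\beta$. ∎

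**Proof of Proposition 3.** Let $w=r/\alpha$, so that $z\ge w$. We must show that $\Delta\ge w/(2\alpha)$. This is clear if $r=0$ or $y=0$, so assume both are positive.

If $y<w/2$, then monotonicity in $z$ and the inequality $y+\beta r\ge w$ give
$$\Delta\ge w-y+\gamma(y)\big(f(y+\beta r)-f(w)\big)\ge w/2 .$$

If $y\ge w/2$, then $\Delta\ge\Delta(y,r,y)\ge\gamma(y)(f(y+r)-f(y))$. Convexity and $P(0)=0$ give $\gamma(y)f(y)\ge y$. The elasticity bound gives $f(y+r)/f(y)\ge(1+r/y)^{1/\alpha}$. Since $y\ln(1+r/y)$ increases in $y$,
$$\Delta\ge\frac y\alpha\ln\left(1+\frac ry\right)\ge\frac w{2\alpha}\ln(1+2\alpha)\ge\frac w{2\alpha}.$$

This proves (6), and $1+1/\beta=2-1/(2\alpha^2+1)$. ∎

## Appendix C. Proofs for Section 6

### C.1. Proof of Proposition 4

By Part 1 of Lemma 5, we may assume that $O$ is simple. Lemma 6 and $\Delta\ge0$ give $\beta\int n\le E_O+\beta F_O$. Multiplying by $(1+\beta)/\beta$ proves the first statement.

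For the second, fix $\theta>0$. For large $k$, apply Lemma 4 to $P^*$ with $M=M_k$, $b=b_k$ and $L=\lceil\theta M\rceil\le M^2$. One of the two outcomes occurs for infinitely many $k$.

- In the first outcome, $\bar\ell+M-2\le u(\bar\ell+3)+2vb$, so $(1-o(1))M\le(u-1)\bar\ell$. Since $\bar\ell\le L$, this gives $u\ge1+1/\theta$.
- In the second outcome, $M(L+M-1)\le(M+2)\big(u+v(M+b)\big)$. Dividing by $M^2$ gives $v\ge1+\theta$.

Thus, for every $\theta>0$, either $u-1\ge1/\theta$ or $v-1\ge\theta$. Large $\theta$ gives $u>1$, and small $\theta$ gives $v>1$. If $(u-1)(v-1)<1$, any $\theta$ strictly between $v-1$ and $1/(u-1)$ violates both alternatives. ∎

### C.2. Proof of Proposition 5

At the three available speeds, the power equals $Q_M$. The comparison schedules in Lemma 4 use only these speeds, so the lemma applies with $b=1$ and $L=M$. The bounds (3) and (4) become
$$\frac{2M-2}{M+5}\qquad\text{and}\qquad\frac{M(2M-1)}{(M+2)^2}.$$
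Both are at least $2-12/M$. ∎
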